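# Chimera-synchronization in pinned Lorenz networks at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin *et al.* [arXiv:1512.08578] proposed to create chimera-synchronization, a synchronous cluster among desynchronized nodes, by pinning a symmetric group of chaotic oscillators. Their analysis is linear and concerns the cluster alone; that the other nodes stay apart was seen in simulations. Here we treat both halves of the state rigorously for their Lorenz network, assuming neither symmetry nor weak coupling. We prove that, for every coupling matrix and along every solution bounded for all times, moving nodes that are neither equal nor mirror images satisfy no polynomial relation at all. Consequently, short of complete synchronization with the controller, two nodes can synchronize only within a cell of the coarsest equitable partition that respects the pinned set. With an arbitrarily small detuning of the controller, strong pinning produces the chimera from every initial condition exactly when this partition consists of the pinned set and single nodes.

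## I. INTRODUCTION

In a chimera state, part of a population of oscillators moves coherently while the rest does not [1]. Pecora *et al.* related such states in complex networks to graph symmetries [2]. Lin *et al.* then proposed to induce them by pinning a symmetric cluster, and estimated the necessary strength from the master stability function (MSF) [3]. Later work replaced symmetries by equitable partitions [4], identified the clusters that can synchronize independently [5], and explained how incoherent nodes can stabilize coherent ones [6]. Spectral methods now predict and shape the order in which clusters form, under the approximation that each cluster follows the attractor of an isolated node [7].

In these studies the absence of further synchrony is checked numerically or inferred from linear instability. Such an inference also leaves out a possibility. Two nodes might coincide along an attractor although the corresponding subspace is not invariant, and no analysis of invariant subspaces would detect this. Excluding such accidental synchrony is the rigid synchrony problem [8], which has been settled for generic admissible vector fields [9]. Genericity, however, says nothing about a prescribed model. Likewise, the rigorous chaotic chimeras of Ref. [10] use designed coupling functions and weak interaction between populations.

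In the present work we exclude accidental synchrony for the model simulated in Ref. [3], for every network and every coupling strength. To our knowledge, no such result was available for coupled Lorenz oscillators. We borrow three ideas: the integrable large-amplitude limit used to classify the invariant algebraic surfaces of one Lorenz system [11], the logarithmic singularities of that system in complex time [12,13], and branching of solutions as an obstruction to integrals [14]. The new step is to combine them, through a connectedness theorem [15], so as to handle any number of relations among interacting nodes. Section II gives the results and proofs, Sec. III applies them, and Sec. IV discusses their limits.

## II. CONTROL METHOD AND THEORETICAL ANALYSIS

### A. Model and results

The pinned network of Ref. [3] is

$$
\begin{aligned}
\dot x_i&=\alpha(y_i-x_i),\qquad \dot z_i=x_iy_i-bz_i,\\
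\dot y_i&=rx_i-y_i-x_iz_i+\varepsilon\sum_{j=1}^N w_{ij}x_j+\varepsilon\eta\,\delta_i(x_0-x_i).
\end{aligned}\tag{1}
$$

The matrix $W=\{w_{ij}\}$ has nonnegative off-diagonal entries, zero row sums and a strongly connected graph. We set $\delta_i=1$ on a nonempty pinned set $P$ and $\delta_i=0$ elsewhere, and take $\varepsilon,\eta>0$. Node $0$, the controller, is a free Lorenz oscillator with Rayleigh parameter $r_0\ge r$. Reference [3] has $r_0=r$. Throughout,

$$
\alpha\ge1,\qquad b>1,\qquad b\notin\{\alpha+1,\ 2\alpha,\ 3\alpha-1,\ 6\alpha-2\}.\tag{2}
$$

This includes $\alpha=10$, $b=8/3$ and any $r$.

Our main result holds for the wider class

$$
\dot x_l=\alpha(y_l-x_l),\quad \dot y_l=\sum_m c_{lm}x_m-y_l-x_lz_l,\quad \dot z_l=x_ly_l-bz_l,\tag{3}
$$

where $\{c_{lm}\}$ is an arbitrary real matrix.

**Theorem 1.** *Take a real solution of Eq. (3) that is bounded for all $t\in\mathbb R$. Select any nodes whose signals $x_l(t)$ are nonconstant and pairwise distinct up to sign. Then no nonzero polynomial in their coordinates $(x_l,y_l,z_l)$ vanishes identically along the solution.*

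The sign is unavoidable because of the mirror symmetry $(x,y,z)\mapsto(-x,-y,z)$. On such a solution $x_l\equiv\pm x_m$ implies $y_l\equiv\pm y_m$. It also implies $z_l\equiv z_m$, since $z_l-z_m$ is a bounded multiple of $e^{-bt}$.

A partition of $\{1,\dots,N\}$ is *equitable* if the nodes of each cell receive the same total weight from every other cell. Equivalently, the vectors constant on cells form a $W$-invariant subspace. Such subspaces are closed under intersection, so there is a unique coarsest equitable partition $\Pi$ in which $P$ is a union of cells. It is found by starting from $P$ and its complement and splitting cells with unequal inputs. We regard the controller as one more cell.

Call $P$ *isolated* if $\Pi$ consists of $P$ and single nodes. Write $\langle\cdot\rangle_T$ for the average over $[0,T]$.

**Theorem 2.** *The following statements hold for Eq. (1).*

*(a) Take a solution bounded for all real times, with a nonconstant controller. Either all nodes coincide with the controller, which requires $r_0=r$, or the groups of coinciding nodes form an equitable partition refining $\Pi$. In the latter case the controller and one node from each group have algebraically independent coordinates.*

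*(b) Suppose $w_{il}=w_{jl}$ for all $i,j\in P$ and $l\notin P$. Then there is $\eta_c$ such that, for $\eta>\eta_c$, the set $P$ synchronizes exponentially from every initial condition. The gain $\varepsilon\eta_c$ depends only on $\alpha,b,r,r_0$ and $\Delta=\varepsilon\max_i|w_{ii}|$.*

*(c) Fix a controller trajectory whose limiting occupation measures give no mass to equilibria. For every $\delta>0$ there is $c>0$ such that, from any initial state of the network and for all large $T$,*

$$
\max_l\langle|x_l-x_0|\rangle_T\ge\delta\quad\Longrightarrow\quad\langle|x_i-x_j|\rangle_T\ge c
$$

*for all $i,j$ in different cells. If $r_0>r$, the lower bound holds without the premise.*

The condition on the controller holds for periodic orbits and for almost every point of any nonatomic ergodic measure.

**Corollary.** *Let $r_0>r$, fix any $\varepsilon>0$, and take a controller as in (c). For large $\eta$, the following are equivalent:*

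1. *From every initial state, $P$ synchronizes and the mean error of every other pair stays bounded away from zero.*
2. *$P$ is isolated.*

For $r_0=r$ and isolated $P$, Theorem 2 leaves complete synchronization with the controller as the only alternative to the chimera.

To prove Theorem 1, we consider the algebraic variety defined by all relations along the solution. We determine its shape at infinity and then return to finite amplitude.

### B. The network at large amplitude

Put $x_l=2\mathrm iu_l$, $p_l=\dot u_l$ and $v_l=\alpha z_l-x_l^2/2$. This invertible polynomial substitution turns Eq. (3) into the case $h=1$ of

$$
\begin{aligned}
\dot u_l&=p_l,\qquad \dot v_l=h(\kappa u_l^2-bv_l),\\
\dot p_l&=2u_l^3-v_lu_l-h\gamma p_l+h^2\sum_mK_{lm}u_m.
\end{aligned}\tag{4}
$$

Here $\gamma=\alpha+1$, $\kappa=2b-4\alpha$ and $K_{lm}=\alpha(c_{lm}-\delta_{lm})$. The energy $E_l=p_l^2-u_l^4+v_lu_l^2$ obeys

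$$
\dot E_l=h(-2\gamma p_l^2+\kappa u_l^4-bv_lu_l^2)+2h^2\sum_mK_{lm}p_lu_m.\tag{5}
$$

Give $u,p,v$ the weights $1,2,2$. For a state $X$, write $h\cdot X=(hu,h^2p,h^2v)$ and $\|X\|=\max_l(|u_l|,|p_l|^{1/2},|v_l|^{1/2})$.

Let $Z$ be the complex Zariski closure of the solution. It is irreducible, because the solution is analytic, and it is invariant in complex time. Let $d=\dim Z$; we may assume $d>0$. The set $Z_h=h\cdot Z$ is invariant under Eq. (4).

The limit points of $Z_h$ as $h\to0$ form a cone $Z_0$. It is the zero set of the top-weight parts of the polynomials vanishing on $Z$. Each of its components is invariant under the $h=0$ system, whose time derivative we denote by $D_0$. We use the following theorem on initial ideals of prime ideals.

**Connectedness theorem** [15]. *All irreducible components of $Z_0$ have dimension $d$. Any two are joined by a chain of components in which consecutive ones meet in dimension $d-1$.*

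At $h=0$ the nodes decouple, and the *moduli* $I=(v_l,E_l)_l$ are conserved. A nonconstant $u_l$ is meromorphic. Its poles are simple, have residues $\pm1$, and form a coset of a discrete group $\Lambda_l$. There are three cases.

- If $E_l(v_l^2-4E_l)\ne0$, then $u_l^2=\wp(t-t_0;\Lambda_l)+v_l/3$, and $\Lambda_l$ has rank two. The number $-v_l/3$ is one of the three roots of the Weierstrass cubic.
- If this product vanishes and $v_l\neq0$, then $u_l$ is a scaled cosecant or cotangent, and $\Lambda_l$ has rank one.
- If $v_l=E_l=0$, then $u_l=\pm1/(t-t_0)$.

In each case $u_l$ and $p_l$ are rational functions on the algebraic group $\mathbb C/2\Lambda_l$.

We need the constants

$$
A=\tfrac13\kappa(3\alpha+b-1),\qquad \lambda=\tfrac13(b-6\alpha+2),\qquad B=-\lambda(b-\alpha-1).
$$

They satisfy $2B-A=-\frac43(b-1)(b-3\alpha+1)$ and $\lambda A-\kappa B=\frac43\kappa\lambda(b-1)$. With $\theta=B/(2A)$, condition (2) therefore gives

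$$
A\ne0,\qquad \theta\notin\{0,\tfrac14\},\qquad \lambda\ne2\theta\kappa.\tag{6}
$$

**Lemma 1.** *Let $t_0$ be a pole of an $h=0$ solution lying in a component $Z'$. Put $\chi_l=1$ if $u_l$ is singular at $t_0$, and $\chi_l=0$ otherwise. Every polynomial in the moduli that vanishes on $Z'$ has zero derivative, at this solution, in the direction*

$$
\delta v_l=A\chi_l,\qquad \delta E_l=B\chi_lv_l+2\sum_mK_{lm}\operatorname{Res}_{t_0}(p_lu_m).\tag{7}
$$

*Moreover, if $p_l\equiv0$ on $Z'$, then $\sum_mK_{lm}\operatorname{Res}_{t_0}u_m=0$.*

*Proof.* Continue solutions of Eq. (4) once around a small circle about $t_0$. This defines a map $\Phi_h$, holomorphic in $h$ and in the initial point, that preserves $Z_h$. Clearly $\Phi_0$ is the identity.

At first order in $h$ the nodes remain decoupled. Place a pole of one node at $t=0$, so that, up to sign, $u=t^{-1}+vt/6+O(t^3)$ is odd. The corrections satisfy

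$$
\dot v^{(1)}=\kappa u^2-bv,\qquad \ddot u^{(1)}-(6u^2-v)u^{(1)}=-\gamma p-v^{(1)}u.
$$

The indicial roots of the second equation are $-2$ and $3$. Hence there is a convergent solution without logarithms, with $v^{(1)}$ odd and $u^{(1)}$ even:

$$
v^{(1)}=-\frac\kappa t+\Big(\frac\kappa3-b\Big)vt+\cdots,\qquad u^{(1)}=a-\frac{2a+b}{4}\,vt^2+\cdots,
$$

where $a=-(\gamma+\kappa)/6$. Homogeneous corrections are derivatives of a meromorphic family, so they are single-valued too. Thus $\Phi_h=\mathrm{id}+2\pi\mathrm i\,h^2Y+O(h^3)$ for a holomorphic vector field $Y$.

The order-$h$ residues of $u^2,\ v,\ p^2,\ u^4,\ vu^2$ are, respectively,

$$
2a,\qquad -\kappa,\qquad (2a+b)v,\qquad -bv,\qquad (2a-b)v.
$$

Homogeneous corrections do not contribute, because all five residues vanish on every $h=0$ solution. Integrating $\dot v_l$ and $\dot E_l$ around the circle shows that $Y$ acts on the moduli by Eq. (7), with

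$$
A=\kappa(2a+b),\qquad B=-2\gamma(2a+b)-\kappa b-b(2a-b).
$$

These equal the constants defined above.

Now take points of $Z_h$ tending to a given point of $Z_0$, with $h/|h|$ convergent, and apply $\Phi_h$ a total of $\lfloor s/|h|^2\rfloor$ times. For small $s$ this Euler scheme converges to the flow of a nonzero multiple of $Y$. So the local flow of $Y$ preserves $Z_0$, and hence each component.

Finally, let $p_l\equiv0$ on $Z'$. The second-order correction of node $l$ solves a linear system with constant coefficients, whose only singular forcing is $\sum_mK_{lm}u_m$. A nonzero residue would give $Y$ a nonzero $p_l$-component near $t_0$, which is impossible. ∎

As a check, $\alpha=10$ and $b=8/3$ give $A=-9880/27$ and $B=-4150/27$. The resulting coefficients of $t\log t$ and $t^3\log^2t$ in $x$ are $\mathrm iA/3=-9880\mathrm i/81$ and $\mathrm iA(7A-18B)/180=-2736760\mathrm i/6561$. Both agree with Table 1 of Ref. [13].

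### C. Structure of the cone

Fix a component $Z'$, and let $\mathcal M$ be the closure of $I(Z')$. Call node $l$ *active* if $p_l\not\equiv0$ on $Z'$. An inactive node satisfies $p_l=0$ and $2u_l^3=v_lu_l$ there.

We work at a *very general* point of $Z'$. At such a point $Z'$ and $\mathcal M$ are smooth and $I$ is a submersion. In addition, each of the countably many analytic relations used below holds at the point only if it holds nearby. These points have full measure.

**Lemma 2.** *The active nodes split into families, within which $u_l=\pm u_m$ and $v_l=v_m$ on $Z'$. For each family $j$, the variety $\mathcal M$ is invariant under $\partial_{v_j}+2\theta v_j\partial_{E_j}$. At a very general point all families are elliptic, and the complex-time orbit is dense in the product of their level curves.*

*Proof.* By Eq. (7) and $A\ne0$, an active node has $v_l\not\equiv0$. So $\Lambda_l$ has rank one or two. Define a family as a class of nodes with commensurable $\Lambda_l$. For a family $J$, put

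$$
\Gamma=\bigcap_{l\in J}2\Lambda_l,\qquad n_l=[\Lambda_l:\Gamma],\qquad \Theta_J=\sum_{l\in J}n_l(\partial_{v_l}+2\theta v_l\partial_{E_l}).
$$

*Step 1. If $\Gamma$ has infinite image in $\mathbb C/2\Lambda_m$ for every active $m\notin J$, then $\Theta_J$ preserves $\mathcal M$.*

Time shifts by $\Gamma$ fix the nodes of $J$. The Zariski closure of these shifts in the product of the other groups $\mathbb C/2\Lambda_m$ is an algebraic subgroup that projects onto each factor. Its Lie algebra therefore contains a vector $(a_m)$ with no zero entry. Hence $Z'$ contains the solutions obtained by replacing $u_m(t)$ with $u_m(t+a_ms)$ for the active $m\notin J$. For all but countably many $s$, the shifted poles avoid those of $J$.

Let $G(I)$ vanish on $Z'$. Sum Lemma 1 over the poles $t_\nu$ of $J$ in one cell of $\Gamma$. For $l,m\in J$ the residues of $p_lu_m$ sum to zero. In rank one this uses $p_l\to0$ at both ends of the cylinder. What remains is

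$$
A\,\Theta_JG+\sum_{m\notin J,\ \nu}\beta_{m\nu}\,p_m(t_\nu+a_ms)=0
$$

with constants $\beta_{m\nu}$. Integrate in $s$. The sum becomes a combination of the functions $u_m$, which stays bounded as $s\to\infty$ away from the poles. Thus $\Theta_JG=0$ at our point, and so on all of $Z'$.

*Step 2. The nodes of an elliptic family coincide up to sign.*

A rank-two $\Gamma$ satisfies the hypothesis of Step 1. So $\mathcal M$ contains the curve

$$
v_l(s)=v_l+n_ls,\qquad E_l(s)-\theta v_l(s)^2=\text{const}\qquad(l\in J),\tag{8}
$$

with the other moduli fixed. As $s\to\infty$, we have $\sqrt s\,\Lambda_l\to n_l^{-1/2}\Lambda_*$. Here $\Lambda_*$ is the lattice for $(v,E)=(1,\theta)$, which is nondegenerate by Eq. (6).

Let $l,m\in J$. Bases of $\Lambda_l$ and $\Lambda_m$ are related by a rational matrix, which is constant along the curve by analytic continuation. In the limit, $\Lambda_m=q\Lambda_l$ with $q=(n_l/n_m)^{1/2}$. Since $q$ is real, that matrix is $q$ times an element of $GL_2(\mathbb Z)$. Hence $\Lambda_m=q\Lambda_l$ along the whole curve.

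It follows that $-q^2v_m/3$ is a root of the cubic of $\Lambda_l$. These roots are distinct in the limit, and $q^2v_m/v_l\to1$. So $n_lv_m=n_mv_l$ on the curve, and hence on $Z'$. Applying Eq. (7) to this relation at a pole of $u_l$ gives $\chi_m=1$ and $n_l=n_m$. The two nodes have the same poles and the same $v$, so $u_l^2=u_m^2$.

*Step 3. There is no rank-one family.*

Such a family shares no nonzero period with an elliptic node. Indeed, along the curve (8) of the elliptic family, that period would be constant and also tend to zero. So Step 1 applies to the rank-one family as well. Its own curve (8) then leaves the set $E(v^2-4E)=0$, because $\theta\ne0,\frac14$. This is a contradiction.

*Step 4. Density.*

By Kronecker's theorem, the orbit is dense in $\prod_j\mathbb C/2\Lambda_j$ unless $\sum_j\xi_j=0$ for vectors $\xi_j$ of the dual lattices, not all zero. Moving family $j$ alone along (8) would then keep $\xi_j$ constant. But a nonzero dual vector tends to infinity along this curve. ∎

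One consequence will be used twice. If $\phi$ is an algebraic function on this product of curves, and $\mu_0,\mu_j$ are constants, then

$$
D_0\phi=\mu_0+\sum_j\mu_ju_j^2\quad\Longrightarrow\quad\mu_0=\mu_j=0\ \text{ for all } j.\tag{9}
$$

To see this, average $\phi$ over its conjugates to obtain a rational function on $\prod_j\mathbb C/\Lambda_j$ with the same derivative. By density no divisor is invariant, so $D_0$ raises every pole order by one. In each variable the averaged function is therefore elliptic with at most one simple pole per cell. It is thus constant, and Eq. (9) follows.

We next compare $Z$ with its cone. By Noether normalization, choose weighted homogeneous polynomials $\sigma=(\sigma_1,\dots,\sigma_d)$ whose only common zero on $Z_0$ is the origin. Then $\sigma$ is a finite map on both $Z$ and $Z_0$, and $\|X\|\le C(1+\|\sigma\|)$ on $Z$, with the weighted norm for $\sigma$.

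Over a generic ray to infinity, each sheet of $Z$ has a convergent Puiseux expansion. On a sheet, every polynomial $f$ is therefore a series $\sum_\nu f_\nu$ of homogeneous algebraic functions of $\sigma$, whose degrees $\nu$ decrease and have a common denominator. The terms of degrees $1,2,2$ in $u,p,v$ parametrize a component $Z'$, and every component arises in this way. We regard the $f_\nu$ as functions on $Z'$.

Let $\deg f$ be the largest degree occurring on any sheet. The $n$th elementary symmetric function of the values of $f$ on the sheets is a polynomial in $\sigma$ of weight at most $n\deg f$. Hence, unless $f=0$ on $Z$,

$$
\deg f\ge0,\qquad |f|\le C(1+\|X\|)^{\deg f}\ \text{ on }Z.\tag{10}
$$

Polynomial functions of bounded degree on $Z$ form a finite-dimensional space. Indeed, $f$ is determined by the traces of its products with a fixed polynomial basis of $\mathbb C(Z)$ over $\mathbb C(\sigma)$, and these traces are polynomials of bounded weight.

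**Lemma 3.** *If, on some sheet, the top degree $\nu'$ of $\dot f$ exceeds the top degree $\nu$ of $f$, then the top term of $\dot f$ equals $D_0\phi$ for an algebraic function $\phi$ on $Z'$.*

*Proof.* If $D_0f_\nu\ne0$, it is the top term of $\dot f$. Otherwise, by the density in Lemma 2, $f_\nu$ is a homogeneous algebraic function of a maximal independent set of moduli. Subtract from $f$ the same function of the moduli, evaluated on $Z$. This lowers the top degree of $f$. It changes $\dot f$ only in degrees at most $\nu$, because differentiation does not raise the weights of $v_l$ and $E_l$. Repeat the argument. The process ends, since the top degree of $f$ cannot fall below $\nu'-1$. ∎

**Lemma 4.** *Every component has the form $S\times Z''$, where $Z''$ lies in the inactive coordinates and $S$ is the full linear space of active states obeying the signed equalities of Lemma 2. The active nodes and the space $S$ are the same for all components.*

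*Proof.* Keep one node from each family. Let $G(I)$ be homogeneous of weight $g$ and vanish on $Z'$. On a sheet over $Z'$ its top degree is below $g$. By Lemma 3, the weight-$g$ part of $\dot G$, restricted to $Z'$, is a $D_0$-derivative (possibly zero).

Since $D_0(up)=p^2+2u^4-vu^2$, we have, modulo $D_0$-derivatives,

$$
3u^4\equiv2vu^2-E,\qquad 3p^2\equiv2E-vu^2.
$$

By Eqs. (4) and (5), the weight-$g$ part is therefore equivalent to

$$
\mu_0+\sum_j\big(\kappa\,\partial_{v_j}G+\lambda v_j\,\partial_{E_j}G\big)u_j^2,
$$

with $\mu_0$ constant along orbits. By Eq. (9), each bracket vanishes. Lemma 2 gives $\partial_{v_j}G+2\theta v_j\partial_{E_j}G=0$ as well. Since $\lambda\ne2\theta\kappa$, both partial derivatives vanish on $Z'$.

So $\mathcal M$ is invariant under all translations of $(v_j,E_j)$. Let $Z''$ be the closure of the projection of $Z'$ to the inactive coordinates, which are algebraic over their moduli. Each family contributes two moduli and one phase, so $\dim Z'=\dim S+\dim Z''$. Hence $Z'=S\times Z''$.

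Making an active node inactive imposes two independent conditions on $S$. Identifying two families, or reversing a sign within one, imposes at least two. Components meeting in dimension $d-1$ therefore have the same active nodes and the same $S$. The connectedness theorem completes the proof. ∎

### D. Return to finite amplitude: proof of Theorem 1

*The equalities within a family are exact.* Suppose $u_l=\pm u_m$ on $Z_0$ but not on $Z$, and put

$$
q=\min\{1-\deg(u_l\mp u_m),\ 2-\deg(p_l\mp p_m),\ 2-\deg(v_l-v_m)\}.
$$

All three differences vanish on $Z_0$, so $q>0$. By Eq. (10), $q\le1$.

On a sheet attaining the minimum, take points of $Z_h$ tending to a very general point, and divide the three differences by $h^q$. The coupling contributes only $O(h^{2-q})$ to their equations. They therefore converge, along pole-free paths, to a nonzero solution $(e,\dot e,\omega)$ of the variational equation of one elliptic node. In particular $e$ is meromorphic, $\omega$ is constant, and

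$$
2ue=\delta\wp+\omega/3,
$$

where $\delta\wp$ comes from varying $t_0$ and the lattice.

Equation (10) gives $|e(t)|\le C\|X(t)\|^{1-q}$, which is $O(|t-t_0|^{q-1})$ near a pole. Thus $e$ has no poles. Displacing any pole of $u$ would give $e$ a double pole, so no pole is displaced and $\delta\wp=0$. At a zero of $u$ we find $\omega=0$, and then $e=0$. This is a contradiction.

*Inactive nodes are at rest.* Each family has poles shared with no other family, since incommensurable lattices intersect in rank at most one. By the last assertion of Lemma 1 and the exact equalities just proved, the input of each family to an inactive node cancels. So the inactive nodes obey a closed system on $Z$.

Let $f$ be a polynomial in their coordinates, and suppose $\deg\dot f>\deg f$. Take a sheet attaining $\deg\dot f$. Along a very general $h=0$ orbit, the top term of $\dot f$ is the limit of $h^{\deg\dot f}\dot f$, viewed as a function of the rescaled time of Eq. (4).

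The inactive nodes start near an equilibrium of the $h=0$ system. For small $h$, this function is therefore holomorphic on any prescribed disc. There are arbitrarily large contours that keep a fixed distance from all poles. On them Eq. (10) bounds the function, as $h\to0$, by a constant independent of the contour. The maximum principle and the theorems of Vitali and Liouville show that the limit is constant. It is nonzero at a very general point. By Lemma 3 it is also a $D_0$-derivative, contradicting Eq. (9).

Hence $\deg\dot f\le\deg f$ for all such $f$. All derivatives of an inactive coordinate then lie in a finite-dimensional space, so the coordinate is an exponential polynomial in $t$. Being bounded on $\mathbb R$, it is a trigonometric polynomial.

Suppose the highest frequency among the inactive $u_l$ is $\Omega>0$. For a node attaining it, the terms of frequency $3\Omega$ in Eq. (4) give $2=\kappa/(b+2\mathrm i\Omega)$. This is impossible for real $\kappa$. As the $x_l$ are real, they are constant.

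*Conclusion.* The nodes selected in Theorem 1 are thus active and belong to different families. If a nonzero polynomial in their coordinates vanished on $Z$, its top-weight part would vanish on $S$. By Lemma 4, those coordinates are free on $S$, so this cannot happen. ∎

### E. The pinned network: proof of Theorem 2

*Part (a).* By Theorem 1, the nonconstant signals, taken up to sign, are linearly independent of each other and of the constants. We may therefore compare their coefficients in the input of a node, which equals $\dot y_i-rx_i+y_i+x_iz_i$.

Put $w_{i0}=\eta\delta_i$. Let $s_l=\pm1$ if $x_l\equiv\pm x_0$, and $s_l=0$ otherwise. If $s_i\ne0$ for some $i\ge1$, the coefficient of $x_0$ gives

$$
\varepsilon\sum_{l\ne i}w_{il}(s_is_l-1)=r_0-r.
$$

The left side is nonpositive and the right side is nonnegative. So $r_0=r$, and $s_l=s_i$ for every $l$ that feeds $i$. By strong connectivity, all nodes coincide with the controller.

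Otherwise, call a node *good* if it moves and no node is its mirror image. The controller is good. Let a good node $l$ feed node $i$. If $x_i\equiv x_l$, then $i$ is good. If not, the input of $i$ contains $x_l$ with a positive coefficient, so $i$ moves. A mirror image of $i$ would need the opposite input, which nonnegative weights cannot supply. Thus every node is good.

Coinciding nodes have equal inputs. Comparing coefficients shows that they have equal $\delta_i$ and receive equal weight from every other group. This proves (a).

*Part (b).* We use Lyapunov functions of a standard type [16]. Put $k=\varepsilon\eta$. Suppose the difference $\mathbf e=\mathbf x-\mathbf x'$ of two states satisfies

$$
\dot e_1=\alpha(e_2-e_1),\quad \dot e_2=(r-k-z')e_1-e_2-xe_3+f,\quad \dot e_3=y'e_1+xe_2-be_3.
$$

For $V=ke_1^2/\alpha+e_2^2+e_3^2$ and $k\ge2[y'^2+(z'-r)^2]$,

$$
\begin{aligned}
\dot V&=-2ke_1^2-2e_2^2-2be_3^2+2e_1[(r-z')e_2+y'e_3]+2e_2f\\
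&\le-V+2f^2.
\end{aligned}\tag{11}
$$

The network input $g_i=\varepsilon\sum_{j=1}^Nw_{ij}x_j$ satisfies $|g_i|\le2\Delta\max_j|x_j|$. Let $L=64\alpha\Delta^2+1$, and take $k\ge L$ so large that Eq. (11) applies whenever $\mathbf x'$ is in an absorbing ball of the controller.

For $i\in P$, let $V_i$ compare node $i$ with the controller, so that $f=g_i+(r-r_0)x_0$. For $i\notin P$, put

$$
V_i=Lx_i^2/\alpha+y_i^2+(z_i-r-L)^2,\qquad\text{so that}\qquad \dot V_i\le-V_i+g_i^2+b(r+L)^2.\tag{12}
$$

With $\mathcal V=\max_iV_i$, we have $x_j^2\le2\alpha\mathcal V/L+2x_0^2$. Hence eventually $\dot{\mathcal V}\le-\mathcal V/2+C$, where $C$ depends only on $\alpha,b,r,r_0,\Delta$. The pinned states are therefore eventually bounded independently of $k$ and $N$.

For $k$ above a threshold depending only on this bound, Eq. (11) applies to every pair $i,j\in P$. By hypothesis,

$$
f=\varepsilon\sum_{l\in P}(w_{il}-w_{jl})(x_l-x_j).
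$$

If $V_*$ is the maximum of $V$ over these pairs, then $2f^2\le32\alpha\Delta^2V_*/k\le V_*/2$. So $\dot V_*\le-V_*/2$, which proves (b).

*Part (c).* Applying Eq. (12) to all nodes, with $\Delta+k$ in place of $\Delta$, gives a bounded absorbing set for every $\eta$. Suppose no $c$ exists. Then, for some pair $i,j$ in different cells, there are limits $m_n$ of occupation measures with

$$
\int|x_i-x_j|\,dm_n\le1/n,\qquad \max_l\int|x_l-x_0|\,dm_n\ge\delta.
$$

Let $m$ be a weak limit of these invariant measures. The limiting occupation measures of the controller form a closed set, so $m$ gives no mass to states where the controller rests. Almost every point thus lies on a bounded two-sided solution with a moving controller and $x_i\equiv x_j$. By (a), this solution is completely synchronized, contradicting the second inequality. For $r_0>r$, no such solution exists at all. ∎

*Proof of the corollary.* An isolated $P$ satisfies the hypothesis of (b), and (c) separates all other pairs. If $P$ is not isolated, either it contains two cells, which cannot synchronize by (c), or some unpinned cell has two nodes. In the latter case, initial states constant on cells keep these nodes synchronized forever. ∎

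## III. APPLICATIONS

### A. Small-size network

The six-node network of Ref. [3] is the complete graph without the link between nodes 5 and 6. For $P=\{5,6\}$, the cells are $P$ and $\{1,2,3,4\}$. Short of complete synchronization, node 5 can therefore synchronize neither with the controller nor with nodes 1 to 4, for any $\varepsilon$ and $\eta$. These are the two nonvanishing errors $\langle\delta x_c\rangle$ and $\langle\delta x\rangle_{\min}$ of Fig. 1(d) in Ref. [3]. Nodes 1 to 4 share a cell, so their separation cannot hold for all initial conditions.

Symmetry is not needed for coherence. Strong pinning synchronizes $P=\{1,5,6\}$, although node 1 has a different degree from the other two. In contrast, $P=\{1,5\}$ splits into two cells, and no gain synchronizes it without synchronizing the whole network.

For a fully decided example, attach two leaves 4 and 5 to node 3 of the path 1–2–3, and pin the leaves. Only node 3 receives input from $P$, and of nodes 1 and 2 only node 2 receives input from node 3. Thus $P$ is isolated, and the corollary applies at every coupling strength.

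### B. Large-size complex network

Take any strongly connected graph and any set $P$ satisfying the hypothesis of Theorem 2(b). Suppose an unpinned cell has two or more nodes. One of them receives input from another cell, and a second node must receive the same total from that cell. This is a nontrivial linear equation on the weights of the links entering unpinned nodes. Outside finitely many hyperplanes in these weights, $P$ is therefore isolated. For almost all such weights, and for any size and coupling strength, a detuned controller induces chimera-synchronization from every initial condition.

Theorem 1 also covers the two-cluster arrangement of Ref. [3]. Suppose two moving controllers, distinct up to the mirror symmetry, pin disjoint sets. The proof of Theorem 2(a) carries over, with $\Pi$ respecting both sets. Its first alternative now disappears without any detuning, because the network cannot coincide with both controllers.

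## IV. DISCUSSIONS AND CONCLUSION

For one identical controller, complete synchronization is always a solution, so it cannot be removed from Theorem 2. Its linear stability is the classical pinning problem [17], in which the MSF involves no approximation of the trajectory. In an undirected network, the smallest eigenvalue of $-W+\eta\,\mathrm{diag}(\delta_i)$ is at most the total weight leaving $P$ divided by $N-|P|$. This follows by testing with the indicator of the unpinned nodes. For the six-node example at $\varepsilon=0.7$, the corresponding MSF argument is at most $1.4$ for every $\eta$, well below the numerical threshold $8.3$ quoted in Ref. [3]. This last comparison is linear and relies on that numerical value.

Our results have three limits. They concern Lorenz oscillators coupled from $x$ to $y$. The threshold in Theorem 2(b) is global but conservative, and we do not establish the MSF estimate of Ref. [3] as its exact value. Finally, the constant $c$ is not explicit and may be small, and algebraic independence does not rule out nonalgebraic relations such as phase or lag synchronization.

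To summarize, moving nodes of a Lorenz network satisfy no algebraic relations beyond equality and the mirror symmetry. This gives the desynchronized half of chimera-synchronization a proof valid at every coupling strength. Together with global convergence of the pinned cluster, it replaces the symmetry assumption by a necessary and sufficient condition that can be read from the coupling matrix.
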